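\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\def\GL{\mathrm{GL}}
\def\bP{{\mathbb P}}
\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\d{{\mathbf d}}
\def\F{{\mathbf F}}
\def\bfP{{\mathbf P}}
\def\bfQ{{\mathbf Q}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\cW{{\mathcal W}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
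\def\cU{{\mathcal U}}
\def\cL{{\mathcal L}}

\title{Rationally equivalent points on complete intersections of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate rational equivalence between points of a very general complete intersection $X\subset\bP^n$ of general type, of codimension $c\geq 2$ and degrees $d_1\leq\dots\leq d_c$ with sum $d$.
We prove that if $2d\geq 3n-c+1+\max\{2,d_c-d_{c-1}\}$, then a point lying on no line of $X$ is rationally equivalent to no other point. This fails for hypersurfaces of degree at most $2n-2$.
It follows that, when $\dim X\geq 5$ and the two largest degrees are not too far apart, $X$ injects into $\CH_0(X)$ if and only if it contains no line.
In all degrees of general type, we address a question of Bastianelli and Pacienza on the largest orbits for rational equivalence. We show that the Chen--Lewis--Sheng bound $2n-c-d$ on their dimension can be attained only if the first $c-1$ equations define a variety of Hodge coniveau at least two. In that case we identify the only possible extremal locus. It lies in one orbit if the first $c-1$ degrees are small, and always if the generalized Bloch conjecture holds.
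\end{abstract}

\maketitle

\section{Introduction}

This paper is about rational equivalence between points of a very general complete intersection in complex projective space.
Two points on a rational curve are rationally equivalent, and one would like to know which other equivalences exist.
The difficulty is that an equivalence may be carried by curves of any degree and genus.
Mumford \cite{Mu} and Roitman \cite{Ro} showed that holomorphic forms restrict the equivalences between general points. Voisin \cite{V94,V1,V2} found that, by varying the equation, one can control all the points of a very general hypersurface of large degree.

Let $X\subset\bP^n$ be the complete intersection defined by very general forms $\F=(F_1,\dots,F_c)$ of degrees $2\leq d_1\leq\dots\leq d_c$. We put
$$
d\coloneqq d_1+\dots+d_c,\qquad m\coloneqq n-c\geq 2,\qquad q\coloneqq d-n-1\geq 1,
$$
so that $\dim X=m$ and $K_X=\cO_X(q)$.
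The union $L(X)$ of the lines in $X$ has dimension at most $2n-c-d-1$.
We write $x\sim y$ if $x$ and $y$ have the same class in $\CH_0(X)_\bQ$, and we call the equivalence classes \emph{orbits}.

Chen, Lewis and Sheng \cite{CLS} proved that all orbits are single points if $d\geq 2n-c+2$, or if $c=1$ and $d\geq 2n$. For $d\leq 2n-c$ they conjectured that orbits have dimension at most $2n-c-d$, and Riedl and Yang \cite{RY} proved it.
For hypersurfaces this bound is attained. The points at which some line has contact of order at least $d$ with $X$ are all equivalent, and they form a locus of dimension one more than $L(X)$.
Coskun and Riedl \cite{CoR} showed moreover that, on a hypersurface of degree $d\geq (3n+3)/2$, a point equivalent to another one lies in the locus swept out by lines meeting $X$ in at most two points.
For $c\geq 2$, Bastianelli and Pacienza \cite[Theorem D]{BP} proved that an orbit of large dimension lies in one of several contact loci, one for each value of the $d_i$. They asked for a geometric description of the orbits of largest dimension.

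We show that the answer differs from the one for hypersurfaces, and that it is governed by the gap between the two largest degrees. From now on $c\geq 2$, and
$$
\delta\coloneqq d_c-d_{c-1}.
$$
Our first result says that, when $\delta$ is not too large, rational equivalence is trivial away from the lines.

\begin{theoremalpha}\label{thm:A}
Let $X\subset\bP^n$ be a very general complete intersection of codimension $c\geq2$, with
\begin{equation}\label{eq:bound}
2d\geq 3n-c+1+\max\{2,\delta\}.
\end{equation}
Then a point of $X\smallsetminus L(X)$ is rationally equivalent to no other point of $X$.
\end{theoremalpha}

For $\delta\leq 2$ little can be gained in \eqref{eq:bound}, since the expected dimension of the space of conics in $X$ is non-negative once $2d\leq 3n-c-1$.
Theorem \ref{thm:A} gives the exact threshold for the injectivity of $X\to\CH_0(X)_\bQ$.

\begin{corollaryalpha}\label{cor:B}
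Let $X\subset\bP^n$ be a very general complete intersection of codimension $c\geq2$ and dimension $m\geq 5$, with $\delta\leq m-3$.
Then no two distinct points of $X$ are rationally equivalent if and only if $X$ contains no line, that is, if and only if $d\geq 2n-c-1$.
\end{corollaryalpha}

By Seo's classification \cite{Seo}, which completes \cite[Corollary B]{BP}, this is also the threshold for algebraic hyperbolicity. For hypersurfaces the two thresholds differ: in degree $2n-2$ there are no lines, but there is a curve of equivalent points.

\smallskip
We turn to the largest orbits, with no assumption on $d$ beyond general type.
Let $X'\supset X$ be the complete intersection of $F_1,\dots,F_{c-1}$. If $\delta>0$, we set
\begin{equation}\label{eq:Delta}
\Delta(X)\coloneqq\left\{x\in X \,\left|\, \text{there is a line } \ell\subset X' \text{ through } x \text{ with } \ell\cdot X=d_c\,x \text{ or } \ell\subset X\right.\right\}.
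\end{equation}
If $\delta=0$, we set $\Delta(X)\coloneqq L(X)$.
The primitive cohomology of $X'$ has Hodge coniveau at least two exactly when $d_1+\dots+d_{c-2}+2d_{c-1}\leq n$ (see \cite{V10}), that is, when $\delta>q$.

\begin{theoremalpha}\label{thm:C}
Let $X\subset\bP^n$ be a very general complete intersection of codimension $c\geq2$, with $n+2\leq d<2n-c$. Let $Y\subset X$ be an irreducible subvariety of positive dimension whose points are all rationally equivalent in $X$.
\begin{itemize}
\item[(i)] If $\codim Y\leq 2q$, and in particular if $\dim Y\geq 2n-c-d$, then $Y\subset\Delta(X)$.
\item[(ii)] Suppose $\delta\leq q$. Then either $Y\subset L(X)$, or $\codim Y\geq 2q+2-\max\{1,\delta\}$. In particular, every orbit has dimension less than $2n-c-d$.
\item[(iii)] Suppose $\delta>q$. Then $\Delta(X)$ has pure dimension $2n-c-d$.
Assume that all lines of $X'$ have the same class in $\CH_1(X')_\bQ$, as is the case when $\sum_{i<c}d_i(d_i+1)/2\leq n$.
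Then $\Delta(X)$ lies in one orbit, which is the only orbit of dimension $2n-c-d$. If moreover $2q>m$, then $\Delta(X)$ is an orbit and all other orbits are single points.
\end{itemize}
\end{theoremalpha}

For example, there are seven families of complete intersection threefolds with $K_X=\cO_X(1)$. The very general member contains a curve of equivalent points for the types $(6)$, $(2,5)$ and $(2,2,4)$. It contains none for $(3,4)$, $(2,3,3)$, $(2,2,2,3)$ and $(2,2,2,2,2)$.

Our description of the largest orbits is incomplete in two respects. The assumption on lines in (iii) is predicted by the generalized Bloch conjecture for every $\delta>q$, and we do not prove this. In case (ii) we do not determine the exact dimension of the largest orbits. Under \eqref{eq:bound}, what remains is the following.

\smallskip
\noindent
{\bf Question.} If $\delta\leq q$, can two disjoint lines of $X$ lie in the same orbit?

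\smallskip
\noindent
In the Calabi--Yau case $q=0$, which we exclude, all lines lie in one orbit by a theorem of Fu \cite{Fu}.

\smallskip
The results above are deduced from a single statement. Here and below, \emph{very general} means that the coefficients of $\F$ are algebraically independent over $\bQ$. We write $\td(x)$ and $\td(x,y)$ for the transcendence degrees over $\bQ(\F)$ of the fields of definition of $x$ and of $(x,y)$.

\begin{theoremalpha}\label{thm:D}
Let $X\subset\bP^n$ be a very general complete intersection of general type and codimension $c\geq2$, and let $x\sim y$ be distinct points of $X$.
\begin{itemize}
\item[(i)] If $\td(x)\geq m-2q$ and $\td(x,y)>m-2q$, then $x\in\Delta(X)$.
\item[(ii)] If $\delta\leq q$, $x\in\Delta(X)\smallsetminus L(X)$ and $y\in\Delta(X)$, then $\td(x)\leq m-2q-2+\delta$.
\end{itemize}
\end{theoremalpha}

Both parts use the Grassmannian technique of Riedl and Yang \cite{RY}. We view $X$ as a linear section of complete intersections of larger dimension, and we follow the codimension of a family of equivalent points as the dimension grows.
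For (i) we go up to the Calabi--Yau dimension. A step at which the codimension drops by only one produces a line, as in the work of Coskun and Riedl on clustered families \cite{CoR}. We obtain this line from the multiplication maps and the integrability argument of \cite{V2,C03,CR,BP}, which are needed here only in rank one.
The automorphisms of $\bigoplus_i\cO(d_i)$ then eliminate all the contact loci of \cite{BP} except $\Delta(X)$.

Part (ii) has no counterpart for hypersurfaces, and it is the main new step.
The variational method of \cite{V1,BP} produces canonical forms on subvarieties from syzygies on $\bP^n$, and these forms vanish on $\Delta(X)$.
We construct others from the Hodge group $H^{m,1}(X')$. In the critical case $\delta=q$, a class in this group gives a holomorphic form on the variety of lines of $X'$, and hence canonical forms on the variety of contact lines.
A vanishing theorem in the style of Nori's connectivity theorem \cite{N} shows that they are pulled back from forms defined along $X$ on the universal family. They therefore obstruct rational equivalence in $X$, and there are enough of them to separate points of $\Delta(X)$.

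\smallskip
Section \ref{s:prelim} fixes the notation and collects two facts on differential forms. Section \ref{s:contact} treats contact lines, and Section \ref{s:mult} the multiplication maps.
The two parts of Theorem \ref{thm:D} are proved in Sections \ref{s:pairs} and \ref{s:forms}. Section \ref{s:end} contains the proofs of the remaining statements.

\section{Setting and preliminaries}\label{s:prelim}

\subsection{Notation}
We work over $\bC$. We fix $\d=(d_1,\dots,d_c)$ with $c\geq2$, and we put $e\coloneqq d_c$. Let
$$
S^{a}\coloneqq H^0(\bP^n,\cO(a)),\qquad S^\d\coloneqq\bigoplus_{i=1}^cS^{d_i},\qquad S^{\d-\mathbf 1}\coloneqq\bigoplus_{i=1}^cS^{d_i-1},\qquad N\coloneqq\dim S^\d .
$$
For a linear subspace $\Lambda\subset\bP^n$, the subscript $\Lambda$ denotes the forms vanishing on $\Lambda$. Thus $S^\d_\Lambda=S^1_\Lambda\cdot S^{\d-\mathbf 1}$.
We let $M_a$ be the kernel of the evaluation map $S^a\otimes\cO_{\bP^n}\to\cO_{\bP^n}(a)$.
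We write $X_\F$ for the scheme defined by $\F\in S^\d$. When we call it smooth, we mean smooth of codimension $c$.

A line $\ell\ni x$ is a \emph{contact line} of $\F$ at $x$ if $F_1,\dots,F_{c-1}$ vanish on $\ell$ and $F_{c}|_\ell$ vanishes at $x$ to order at least $e$. When $\delta=0$ we also require $F_c|_\ell=0$. So $\Delta(X_\F)$ is the set of points having a contact line. Having a contact line is a closed condition on $(x,\F)$.

We shall vary $n$ while keeping $\d$ fixed, and we call $n$ the \emph{level}. Raising the level by one raises $m$ by one and lowers $q$ by one.

\subsection{Invariant families}\label{ss:families}
We use three incidence varieties:
\begin{align*}
\cX&\coloneqq\{(x,\F)\mid \F(x)=0\},\\
\cP&\coloneqq\{(x,y,\F)\mid x\neq y,\ \F(x)=\F(y)=0\},\\
\cD&\coloneqq\{(x,\ell,\F)\mid \ell\text{ is a contact line of $\F$ at }x\},
\end{align*}
the last one only when $\delta>0$. They are smooth and irreducible, of dimensions $N+m$, $N+2m$ and $N+m-1-q$.
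Each is a vector bundle over a homogeneous space of \emph{markings} $\xi$, namely $x$, $(x,y)$ or $(x,\ell)$.
Let $\Lambda$ be the point or line spanned by $\xi$. The fibre over $\xi$ is a subspace $E\subset S^\d$ containing $S^\d_\Lambda$, and $E/S^\d_\Lambda$ has dimension $0$, $d-c$ or $1$ respectively.

The connected group $\Gamma\coloneqq\GL(n+1)\ltimes\Aut\big(\bigoplus_i\cO_{\bP^n}(d_i)\big)$ acts on the three varieties. Its second factor changes $\F$ without changing $X_\F$.
A \emph{family} is an irreducible closed $\Gamma$-invariant subvariety $\cW$ of one of them.
The stabilizer of a marking is connected. Hence the fibre $W\subset E$ of $\cW$ is irreducible, and $\codim W=\codim\cW$.

The family \emph{generated} by a point is obtained by taking its Zariski closure over $\overline\bQ$, and then the closure of the $\Gamma$-orbit of that variety.
A rational equivalence is defined over a finitely generated field, so it can be spread out. Thus, if $X_\F$ is smooth and $x\sim y$, the same holds on a dense open subset of the family generated by $(x,y,\F)$.

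Let $\bP^n\subset\bP^{n+1}$ be a hyperplane. A family $\cW$ of level $n$ \emph{induces} a family of level $n+1$,
$$
\cW^{(1)}\coloneqq\overline{\GL(n+2)\cdot\{(\xi,\widetilde\F)\mid(\xi,\widetilde\F|_{\bP^n})\in\cW\}} .
$$
By iteration we obtain $\cW^{(i)}$ of level $n+i$. This operation commutes with taking the closure of the image under $\cP\to\cX$.
If $X_\F$ is smooth, then a general extension of $\F$ defines a smooth variety containing $X_\F$. So if the two points are equivalent generically on $\cW\subset\cP$, the same is true on $\cW^{(i)}$.

\subsection{Differential forms}
The first lemma is the variational form of Mumford's theorem used in \cite{V94,V2,CLS}.

\begin{lemma}\label{lem:mumford}
Let $B$ be a smooth irreducible variety, and let $\sigma,\tau\colon B\to\cX$ lift the same map $B\to S^\d$. Suppose that the fibres $X_b$ are smooth and that $\sigma(b)\sim\tau(b)$ for all $b$.
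Then, for general $b\in B$ and every $\theta\in H^0(X_b,\Omega^p_\cX|_{X_b})$, we have $\sigma^*\theta=\tau^*\theta$ in $\bigwedge^pT_b^*B$.
\end{lemma}

\begin{proof}
Pull $\theta$ back to $\cX_B\coloneqq\cX\times_{S^\d}B$. Since $b$ is general, cohomology and base change shows that it extends to a $p$-form on $\cX_B$ over a neighbourhood of $b$.
After shrinking $B$ and making an \'etale base change, we find a smooth projective family of (possibly disconnected) curves $\mathcal C\to B$, a map $\mathcal C\to\cX_B$ and a finite map $f\colon\mathcal C\to B\times\bP^1$ over $B$, such that $f^*(0)-f^*(\infty)$ pushes forward to a nonzero multiple of $\sigma(B)-\tau(B)$.
The trace under $f$ of the pullback of $\theta$ is a regular form on $B\times\bP^1$, so it comes from $B$. Its restrictions to $B\times\{0\}$ and $B\times\{\infty\}$ therefore agree, which is the assertion.
\end{proof}

Let $\cX'\subset\bP^n\times S^\d$ be defined by $F_1,\dots,F_{c-1}$. It contains $\cX$ as a smooth divisor. Fix $\F$ such that $X$ and $X'$ are smooth. The residue sequence
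\begin{equation}\label{eq:residue}
0\longrightarrow\Omega^{p+1}_{\cX'}|_{X'}\longrightarrow\Omega^{p+1}_{\cX'}(\log\cX)|_{X'}\longrightarrow\Omega^p_\cX|_X\longrightarrow0
\end{equation}
has a connecting map $\partial\colon H^0(X,\Omega^p_\cX|_X)\to H^1(X',\Omega^{p+1}_{\cX'}|_{X'})$.

Now let $B\to S^\d$ be a map from a smooth variety, and let $\cL\to B$ be a family of lines in the fibres of $\cX'$, with its natural map $j\colon\cL\to\cX'$. Let $b\in B$ lie over $\F$, and let $\ell$ be the corresponding line. Integration along $\ell$ is the map
$$
\int_\ell\colon H^1(X',\Omega^{p+1}_{\cX'}|_{X'})\xrightarrow{\ j^*\ }H^1(\ell,\Omega^{p+1}_\cL|_\ell)\longrightarrow H^1(\ell,K_\ell)\otimes{\textstyle\bigwedge^p}T^*_bB={\textstyle\bigwedge^p}T^*_bB .
$$

\begin{lemma}\label{lem:residue}
Suppose that $j^*\cX=\sum_i a_i\sigma_i(B)$ for disjoint sections $\sigma_i$ of $\cL\to B$. Then, with the appropriate normalization of $H^1(\ell,K_\ell)=\bC$,
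$$
\sum_i a_i\,(j\circ\sigma_i)^*\theta=\int_\ell\partial\theta\qquad\text{for all }\theta\in H^0(X,\Omega^p_\cX|_X).
$$
\end{lemma}

\begin{proof}
Pullback by $j$ maps \eqref{eq:residue} to the residue sequence of $(\cL,\sum_i\sigma_i(B))$ restricted to $\ell$, and it multiplies the residue along $\sigma_i(B)$ by $a_i$.
Projecting to the forms of degree one along $\ell$, we obtain the residue sequence of $(\ell,\sum_i\sigma_i(b))$ tensored with $\bigwedge^pT_b^*B$. The connecting map of this sequence is the sum of the residues.
\end{proof}

\section{Contact loci}\label{s:contact}

We first record the effect of the second factor of $\Gamma$. Every automorphism of $\bigoplus_i\cO_\ell(d_i)$ on a line $\ell$ extends to $\bP^n$.

\begin{lemma}\label{lem:orbit}
Let $H\subset\GL(2)$ be a connected subgroup, and let $f=(f_1,\dots,f_c)$ be a nonzero tuple of binary forms of degrees $\d$. Suppose that the orbit of $f$ under $H\ltimes\Aut\big(\bigoplus_i\cO_{\bP^1}(d_i)\big)$ has dimension at most one. Then $\delta>0$, $f_1=\dots=f_{c-1}=0$, and the zeros of $f_c$ are fixed by $H$.
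\end{lemma}

\begin{proof}
Suppose that $f_i\neq0$ and that $d_j\geq d_i$ for some $j\neq i$. We can rescale $f_i$, and independently add multiples of $f_i$ to $f_j$. The orbit then has dimension at least two. This proves the first two assertions.
The orbit contains $\bC^*f$, so it equals $\bC^*f$. Hence the connected group $H$ fixes each zero of $f_c$.
\end{proof}

Next we show that the tangent space to the variety of contact lines can be prescribed. In the terminology of \cite{V10}, this variety is very moving in the variety of lines of $X'$.

\begin{lemma}\label{lem:moving}
Assume that $\delta\geq q\geq1$ and $q\leq m-1$. Fix $x\in\ell$, and let $F_1,\dots,F_{c-1}$ be general among the forms vanishing on $\ell$.
\begin{itemize}
\item[(i)] The variety $X'$ is smooth, and the normal bundle $\cN\coloneqq\cN_{\ell/X'}$ is globally generated.
\item[(ii)] Let $V\subset H^0(\ell,\cN)$ be a general subspace of dimension $m-1-q$. There is $F_c$ such that $(x,\ell,\F)\in\cD$, the map $\cD\to S^\d$ is smooth at this point, and the tangent space to its fibre maps isomorphically onto $V$.
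\item[(iii)] For general $\F\in S^\d$, the locus $\Delta(X_\F)$ has pure dimension $m-1-q=2n-c-d$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates with $x=[1:0:\dots:0]$ and $\ell=\{X_2=\dots=X_n=0\}$.
The normal derivatives of $F_1,\dots,F_{c-1}$ give a general linear map $\bC^{n-1}\to\bigoplus_{i<c}H^0(\cO_\ell(d_i-1))$.
As $e-q\geq d_{c-1}\geq2$, the target has dimension $d-e\leq n-1$, so the map is onto. We obtain an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow\cN\longrightarrow\cO_\ell(1)^{\oplus(n-1)}\longrightarrow\bigoplus_{i<c}\cO_\ell(d_i)\longrightarrow0
\end{equation}
with $H^1(\cN(-1))=0$. Thus $\cN$ is globally generated, of rank $m$ and degree $e-q-2$. Since $H^1(\cN)=0$, the line deforms with $X'$. So $X'$ is general among all complete intersections of its type, and in particular smooth. This proves (i).

Since $\dim V<m$ and $V$ is general, $V\otimes\cO_\ell$ is a subbundle of $\cN$. The quotient is $\mathcal Q=\bigoplus_{j=0}^q\cO_\ell(a_j)$, with $a_j\geq0$ and $\sum_j(a_j+1)=e-1$.
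Put $b_j\coloneqq\sum_{i<j}(a_i+1)$, and map $\cO_\ell(a_j)$ to $\cO_\ell(e)$ by multiplication by $X_0^{e-a_j-b_j}X_1^{b_j}$.
This identifies $H^0(\mathcal Q)$ with the span of the monomials $X_0^{e-i}X_1^i$, $0\leq i\leq e-2$.
Let $\psi\colon\cN\to\mathcal Q\to\cO_\ell(e)$ be the composite.
As $H^1(\cO_\ell(e-d_i))=0$, the map $\psi$ extends to the middle term of \eqref{eq:normal}, where it is given by binary forms $P_2,\dots,P_n$ of degree $e-1$. We set
$$
F_c\coloneqq X_1^e+\sum_{i\geq2}X_iP_i .
$$
A tangent vector to the fibre of $\cD\to S^\d$ consists of a section $v\in H^0(\cN)$ and a displacement $\lambda$ of $x$ along $\ell$, subject to
$$
\psi(v)+e\lambda X_0X_1^{e-1}\in\bC\, X_1^e .
$$
This means that $v\in V$ and $\lambda=0$. Since $\dim V=\dim\cD-N$, we get (ii).

Finally, $V$ injects into the fibre of $\cN$ at $x$, so $\cD\to\cX$ is unramified at our point. Hence the irreducible variety $\cD$ dominates $S^\d$ and is generically finite over its image in $\cX$. This gives (iii).
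\end{proof}

\section{Multiplication maps}\label{s:mult}

Let $\cW$ be a family, with fibre $W\subset E$, and let $\F\in W$ be general. Following Clemens \cite{C03}, we attach to each $\bfP\in S^{\d-\mathbf1}$ the map
$$
\mu_\bfP\colon S^1_\Lambda\longrightarrow E/T_\F W,\qquad \lambda\longmapsto\lambda\bfP .
$$
Let $\rho(\cW)$ be the largest rank of these maps. The next lemma is an infinitesimal form of the Grassmannian technique of \cite{RY}.

\begin{lemma}\label{lem:drop}
We have $\codim\cW^{(1)}\leq\codim\cW-\rho(\cW)$.
If $\rho(\cW)=0$, then $W$ is the preimage of a closed subvariety $A\subset E/S^\d_\Lambda$, and the fibre of every $\cW^{(i)}$ is the preimage of the same $A$.
\end{lemma}

\begin{proof}
For $\lambda\in S^1_\Lambda$, the substitution $X_{n+1}\mapsto X_{n+1}+\lambda$ fixes $\Lambda$ pointwise. So the fibre of $\cW^{(1)}$ contains the image of
$$
(\widetilde\F,\lambda)\longmapsto\widetilde\F(X_0,\dots,X_n,X_{n+1}+\lambda),\qquad\widetilde\F|_{\bP^n}\in W,\quad\lambda\in S^1_\Lambda .
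$$
The image of the differential at $(\F+X_{n+1}\bfP,0)$ contains $T_\F W$, all multiples of $X_{n+1}$, and all $\lambda\bfP$. This gives the inequality.

If $\rho(\cW)=0$, then $S^\d_\Lambda\subset T_\F W$ for general $\F$. By generic smoothness, the general fibre of $W\to E/S^\d_\Lambda$ is a full translate of $S^\d_\Lambda$. So $W$ is the preimage of some $A$, which is invariant under the stabilizer of the marking.
At level $n+1$, the preimage of $A$ defines a family that contains $\cW^{(1)}$ and has the same codimension as $\cW$. By the inequality, it equals $\cW^{(1)}$.
\end{proof}

If $\cY\subsetneq\cX$ is a family, then $E=S^\d_x$ and therefore $\rho(\cY)\geq1$. The case of equality produces a line (compare \cite{CoR} and \cite[Sections 4 and 5]{BP}).

\begin{lemma}\label{lem:line}
Let $\cY\subset\cX$ be a family of level $n$ and codimension $r\geq\max\{2,d-n\}$, with $\rho(\cY)=1$. Then $\F$ has a contact line at $x$ for every $(x,\F)\in\cY$.
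\end{lemma}

\begin{proof}
Let $Y\subset S^\d_x$ be the fibre of $\cY$, let $\F\in Y$ be general, and put $R\coloneqq S^\d_x/T_\F Y$.
The maps $\mu_\bfP$ form a linear space of maps of rank at most one. In such a space, the nonzero elements have either a common image or a common kernel.
Their images span $R$, and $\dim R=r\geq2$. So they have a common kernel, which is $S^1_\ell$ for a line $\ell=\ell(\F)$ through $x$.
Thus
$$
S^\d_{\ell}\subset T_\F Y .
$$
No other line $\ell'\ni x$ has this property, because $S^\d_\ell+S^\d_{\ell'}=S^\d_x$. Hence $\F\mapsto\ell(\F)$ is a rational map, equivariant under the stabilizer of $x$ in $\Gamma$.

We claim that its differential vanishes on $S^\d_\ell$. Choose coordinates such that $x=[1:0:\dots:0]$ and such that, near $\F$, the line has equations $X_i=b_iX_1$ for $2\leq i\leq n$, where the $b_i$ are regular functions on $Y$.
For $\bfP\in S^{\d-\mathbf1}$, the vector field $D_{i,\bfP}\coloneqq(X_i-b_iX_1)\bfP$ is tangent to $Y$. So is the bracket
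$$
[D_{i,\bfP},D_{j,\bfQ}]=D_{j,\bfQ}(b_i)\,X_1\bfP-D_{i,\bfP}(b_j)\,X_1\bfQ .
$$
The map $\bfP\mapsto X_1\bfP$ is onto $R$, so $X_1\bfP$ and $X_1\bfQ$ are independent in $R$ for general $\bfP$ and $\bfQ$.
Hence $D_{i,\bfP}(b_j)$ vanishes at $\F$ for general $\bfP$, and then for all $\bfP$ by linearity. This proves the claim.

It follows that the differential of $\F\mapsto(\ell(\F),\F|_{\ell(\F)})$ also vanishes on $S^\d_\ell$. The image of this map therefore has dimension at most $\dim Y-\dim S^\d_\ell=d-r$.
It projects equivariantly onto the $(n-1)$-dimensional space of lines through $x$. So the orbit of $\F|_\ell$ under the stabilizer of $(x,\ell)$ in $\Gamma$ has dimension at most
$$
d-r-(n-1)\leq1 .
$$
The only point of $\ell$ fixed by this stabilizer is $x$. By Lemma \ref{lem:orbit}, $\ell$ is a contact line. Since the conclusion is a closed condition, it holds on all of $\cY$.
\end{proof}

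\begin{proposition}\label{prop:points}
Let $\cY\subset\cX$ be a family of level $n$ and codimension at most $2q$. Suppose that $\cY^{(q)}$ has positive codimension. Then $\F$ has a contact line at $x$ for every $(x,\F)\in\cY$.
\end{proposition}

\begin{proof}
Put $r_i\coloneqq\codim\cY^{(i)}$. Lemma \ref{lem:drop} gives
$$
2q\geq r_0>r_1>\dots>r_q\geq1 .
$$
So $r_i-r_{i+1}=1$ for some $i<q$, and then $\rho(\cY^{(i)})=1$. Moreover $r_i\geq q-i+1=d-(n+i)\geq2$. Thus Lemma \ref{lem:line} applies to $\cY^{(i)}$.

Let $(x,\F)\in\cY$, and let $\widetilde\F$ be a general extension of $\F$ to $\bP^{n+i}$. Then $(x,\widetilde\F)\in\cY^{(i)}$, so $\widetilde\F$ has a contact line at $x$. We show that this line lies in $\bP^n$.
If $\ell\ni x$ is not contained in $\bP^n$, restriction to $\ell$ maps the affine space of extensions of $\F$ onto the $d$-dimensional space of tuples of binary forms vanishing at $x$. So it takes at least $d-1$ conditions for $\ell$ to be a contact line.
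The lines through $x$ depend on $n+i-1<d-1$ parameters. Hence a general extension has no contact line outside $\bP^n$.
\end{proof}

\section{Pairs of points and proof of Theorem \ref{thm:D}(i)}\label{s:pairs}

\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Let $\cW\subset\cP$ be the family generated by $(x,y,\F)$. Let $p_1,p_2\colon\cP\to\cX$ be the projections, and let $\cY$ be the closure of $p_1(\cW)$. The hypotheses give
\begin{equation}\label{eq:codims}
\codim\cY\leq m-\td(x)\leq2q,\qquad\codim\cW\leq 2m-\td(x,y)<m+2q .
\end{equation}
By Proposition \ref{prop:points}, it suffices to show that $\cY^{(q)}$ has positive codimension. Suppose on the contrary that $p_1\colon\cW^{(q)}\to\cX$ is dominant.

At level $n+q$, the complete intersections have dimension $m+q$ and trivial canonical bundle. Let $X$ now be the one attached to a general point of $\cW^{(q)}$, and let $\theta$ be a nowhere vanishing section of $K_\cX|_X$.
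By Lemma \ref{lem:mumford}, on the tangent space of $\cW^{(q)}$ we have
\begin{equation}\label{eq:volume}
p_1^*\theta=p_2^*\theta\neq0 .
\end{equation}
So both projections are submersive, and the kernel of this form equals both $\ker dp_1$ and $\ker dp_2$. These two kernels meet only in zero, hence they vanish. Thus $\dim\cW^{(q)}=\dim\cX$, that is,
$$
\codim\cW^{(q)}=m+q .
$$

By \eqref{eq:codims}, the codimension has dropped by less than $q$ in $q$ steps. So $\rho(\cW^{(i)})=0$ for some $i<q$.
By Lemma \ref{lem:drop}, the fibre of $\cW^{(q)}$ is the preimage of an invariant subvariety $A\subset E/S^\d_\ell$, where $\ell$ is the line joining the two marked points. Its dimension is
$$
\dim A=(d-c)-(m+q)=1 .
$$
We apply Lemma \ref{lem:orbit} to the torus fixing the two marked points. It shows that, generically on $\cW^{(q)}$, the line $\ell$ lies in $X'$ and meets $X$ only at these two points, with multiplicities $a,b>0$.

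Since $\cW^{(q)}$ dominates $S^\d$, we may assume that $X'$ is smooth. The class $\partial\theta$ lies in $H^1(X',K_{X'})=0$. Lemma \ref{lem:residue} now gives
$$
a\,p_1^*\theta+b\,p_2^*\theta=0,
$$
which is the relation behind Voisin's $K$-correspondences \cite{V04}. This contradicts \eqref{eq:volume}.
\end{proof}

\section{Canonical forms on the contact locus and proof of Theorem \ref{thm:D}(ii)}\label{s:forms}

\subsection{A vanishing theorem}
Write $S^\d=S'\oplus S^e$, where $S'\coloneqq\bigoplus_{i<c}S^{d_i}$, and fix constant volume forms $\nu'$ on $S'$ and $\nu$ on $S^e$.
For $G=(G_1,\dots,G_q)\in(S^e)^q$, let $\nu_G$ be the contraction of $\nu$ with $G_1,\dots,G_q$. Put
$$
p\coloneqq N+m-1-q=\dim\cD .
$$
Suppose that $X$ and $X'$ are smooth. Any $\omega\in H^1(X',\Omega^m_{X'})$ defines a class
$$
\nu'\wedge\omega\wedge\nu_G\in H^1(X',\Omega^{p+1}_{\cX'}|_{X'}).
$$
Indeed $\cX'=\cU\times S^e$, where $\cU\to S'$ is the universal family of the varieties $X'$, and wedge product with $\nu'$ maps forms on $X'$ to forms on $\cU$ along $X'$.

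\begin{lemma}\label{lem:vanishing}
There is $\theta\in H^0(X,\Omega^p_\cX|_X)$ such that $\partial\theta=\nu'\wedge\omega\wedge\nu_G$.
\end{lemma}

\begin{proof}
We must show that the class vanishes in $H^1(X',\Omega^{p+1}_{\cX'}(\log\cX)|_{X'})$.

The divisor $\cX$ is a hyperplane subbundle of $\cU\times S^e\to\cU$. On $X'$, the relative logarithmic tangent bundle is the preimage of $\cO\cdot F_c\subset\cO(e)$ in $S^e\otimes\cO$. It is thus $M\coloneqq M_e|_{X'}\oplus\cO_{X'}$.
Let $\mathcal E\subset\Omega^{p+1}_{\cX'}(\log\cX)|_{X'}$ be the subbundle of forms with at least $\dim\cU-1$ factors coming from $\cU$. Our class comes from $H^1(X',\mathcal E)$.
Since $K_{X'}(e)=\cO_{X'}(q)$, there is an exact sequence
$$
0\longrightarrow{\textstyle\bigwedge^{q+1}}M\otimes\cO(q)\longrightarrow\mathcal E\longrightarrow T_\cU|_{X'}\otimes{\textstyle\bigwedge^q}M\otimes\cO(q)\longrightarrow0 .
$$
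Moreover $T_\cU|_{X'}$ is an extension of $T_{\bP^n}|_{X'}$ by $\bigoplus_{i<c}M_{d_i}|_{X'}$. To get $H^1(X',\mathcal E)=0$, it therefore suffices to prove
\begin{equation}\label{eq:vanishing}
H^1\big(X',\mathcal A\otimes M_e^{\otimes b}(q)\big)=0\qquad\text{for }0\leq b\leq q,
\end{equation}
where $\mathcal A$ is any of the bundles $\cO_{\bP^n}$, $T_{\bP^n}$, $M_{d_1},\dots,M_{d_c}$.

Put $\mathcal A_b\coloneqq\mathcal A\otimes M_e^{\otimes b}$. We claim that
\begin{equation}\label{eq:claim}
H^{i+1}(\bP^n,\mathcal A_b(t))=0\qquad\text{for }0\leq i\leq n-3\text{ and }t\geq b-ie .
\end{equation}
The bundles $\mathcal A$ and $M_e$ are $1$-regular, so $\mathcal A_b$ is $(b+1)$-regular \cite[Proposition 1.8.9]{Laz}. This settles the case $i=0$.
For $i\geq1$ we use induction on $b$. The case $b=0$ holds because no twist of $\mathcal A$ has cohomology in degrees $2,\dots,n-2$. The inductive step follows from the exact sequence
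$$
H^i(\mathcal A_{b-1}(t+e))\longrightarrow H^{i+1}(\mathcal A_b(t))\longrightarrow H^{i+1}(\mathcal A_{b-1}(t))\otimes S^e .
$$

The Koszul resolution of $\cO_{X'}$ has length $c-1\leq n-3$, and its $i$-th term is a sum of line bundles $\cO(-s)$ with $s\leq ie$. So \eqref{eq:claim} implies \eqref{eq:vanishing}.
\end{proof}

\subsection{The critical case}
In this subsection we assume
\begin{equation}\label{eq:critical}
1\leq\delta=q\leq m-1 .
\end{equation}
Put $a\coloneqq d_{c-1}$. For smooth $X'$, the Poincar\'e residue gives $K_{X'}=\cO_{X'}(-a)$, so that $\Omega^m_{X'}=T_{X'}(-a)$.
Let
$$
\omega\in H^1(X',T_{X'}(-a))=H^1(X',\Omega^m_{X'})
$$
be the image of the section $(0,\dots,0,1)$ of $\cN_{X'/\bP^n}(-a)=\bigoplus_{i<c}\cO_{X'}(d_i-a)$ under the connecting map of the normal bundle sequence.
Integrating along the contact lines, we obtain a form of top degree
$$
\Theta_G\coloneqq\int_\ell\nu'\wedge\omega\wedge\nu_G
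$$
on the open subset of $\cD$ where $X'$ is smooth. It is multilinear in $G=(G_1,\dots,G_q)$.

Explicitly, $\Theta_G=\pm\,\nu'\wedge\omega_\ell\wedge\nu_G$. Here $\omega_\ell$ is the $(m-1)$-form on $H^0(\ell,\cN)$ given by
\begin{equation}\label{eq:omega}
\omega_\ell(v_1,\dots,v_{m-1})=\overline\omega\wedge v_1\wedge\dots\wedge v_{m-1}\in H^1\big(\ell,(\det\cN)(-a)\big)=H^1(\ell,K_\ell),
\end{equation}
where $\cN=\cN_{\ell/X'}$ and $\overline\omega$ is the image of $\omega$ in $H^1(\ell,\cN(-a))$.

\begin{lemma}\label{lem:Theta}
The forms $\Theta_G$ have the following properties.
\begin{itemize}
\item[(i)] If $G_1\in S^e_\ell+\bC F_c$, then $\Theta_G$ vanishes at $(x,\ell,\F)$.
\item[(ii)] At a general point of $\cD$, some $\Theta_G$ is nonzero.
\item[(iii)] For general $\F$ and any $G$, there is $\theta\in H^0(X,\Omega^p_\cX|_X)$ whose pullback to $\cD$ equals $\Theta_G$ along the whole fibre $\cD_\F$.
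\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $G_1\neq0$. Moving $F_c$ in the direction $G_1$, with everything else fixed, gives a nonzero tangent vector to $\cD$. It lies in the kernel of $\nu'$, of $\omega_\ell$ and of $\nu_G$. So the top form $\Theta_G$ vanishes.

\smallskip
(ii) Take $\ell\subset X'$ as in Lemma \ref{lem:moving}. The class $\overline\omega$ is the image of $(0,\dots,0,1)$ under the connecting map of \eqref{eq:normal} twisted by $\cO_\ell(-a)$. This map is injective because $a\geq2$, so $\overline\omega\neq0$.
By Serre duality, $\overline\omega$ pairs nontrivially with $H^0(\bigwedge^{m-1}\cN)$. This space is spanned by wedge products of sections of $\cN$, since $\cN$ is a globally generated bundle on $\bP^1$.
By \eqref{eq:omega}, we get $\omega_\ell(v_1,\dots,v_{m-1})\neq0$ for general $v_1,\dots,v_{m-1}\in H^0(\cN)$.

Let $V$ be the span of $v_{q+1},\dots,v_{m-1}$, and choose $F_c$ as in Lemma \ref{lem:moving}(ii). Let $T$ be the tangent space at $(x,\ell,\F)$ to the fibre of $\cD\to S'$. There is an exact sequence
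$$
0\longrightarrow V\longrightarrow T\longrightarrow S^e\longrightarrow0 .
$$
Also $T$ maps onto $H^0(\cN)$, because $\cD$ is a fibre bundle over the variety of pairs $\ell\subset X'$.
Lift $v_1,\dots,v_q$ to $T$, and let $G_1,\dots,G_q$ be the images of these lifts in $S^e$. They are linearly independent.
The form $\nu_G$ on $T$ is decomposable, and its kernel is spanned by $V$ and the lifts. The form $\omega_\ell$ is nonzero on this kernel. Hence $\Theta_G\neq0$ at this point, and so at a general point.

\smallskip
(iii) By Lemma \ref{lem:vanishing}, we can choose $\theta$ with $\partial\theta=e\,\nu'\wedge\omega\wedge\nu_G$.
On the open subset of $\cD$ where $F_c|_\ell\neq0$ we have $\ell\cdot X=e\,x$. There Lemma \ref{lem:residue} shows that the pullback of $\theta$ equals $\Theta_G$.
For general $\F$, this open subset is dense in the smooth variety $\cD_\F$. So the equality holds on all of $\cD_\F$.
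\end{proof}

\begin{proposition}\label{prop:critical}
Assume \eqref{eq:critical}, and let $(x,\ell,\F)\in\cD$ be generic over $\overline\bQ$. Then $x$ is rationally equivalent to no other point of $\Delta(X_\F)$.
\end{proposition}

\begin{proof}
First, no line of $X_\F$ passes through $x$. Indeed $\ell\not\subset X_\F$. Containing a given line $\ell'\neq\ell$ through $x$ imposes $d$ conditions on the fibre of $\cD$ over $(x,\ell)$, and such lines depend on $n-1<d$ parameters.

Suppose that $x\sim y$, where $y\neq x$ has a contact line $\ell'$. Then $x\notin\ell'$. Otherwise $F_c|_{\ell'}$ would have more than $e$ zeros, and $\ell'$ would be a line of $X_\F$ through $x$.
We spread out the equivalence. This gives a smooth irreducible variety $B$ and maps $\sigma,\tau\colon B\to\cD$ over $S^\d$, with $\sigma$ dominant, whose images in $\cX$ are equivalent points.
We keep the names $(x,\ell,\F)$ and $(y,\ell',\F)$ for their values at a general $b\in B$.

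The intersection $\ell\cap\ell'$ is either empty or a point of $\ell$ other than $x$. In the second case $F_c$ does not vanish at that point. In both cases
$$
S^e=S^e_{\ell'}+S^e_\ell+\bC F_c .
$$
By Lemma \ref{lem:Theta}(ii), there is $G$ such that $\Theta_G\neq0$ at $\sigma(b)$.
By Lemma \ref{lem:Theta}(i), we can add any element of $S^e_\ell+\bC F_c$ to $G_1$ without changing this value. So we may assume $G_1\in S^e_{\ell'}$, and then $\Theta_G=0$ at $\tau(b)$.

Lemmas \ref{lem:Theta}(iii) and \ref{lem:mumford} now give $\sigma^*\Theta_G=\tau^*\Theta_G=0$ at $b$. This is impossible, because $\sigma$ is submersive at $b$.
\end{proof}

\subsection{Reduction to the critical case}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Since $\Delta(X)\neq L(X)$, we have $1\leq\delta\leq q$. Let $\ell$ be a contact line at $x$. Then $F_c|_\ell\neq0$.
Let $\cZ\subset\cD$ be the family generated by $(x,\ell,\F)$. We have
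\begin{equation}\label{eq:Z}
0\leq\codim\cZ\leq m-1-q-\td(x).
\end{equation}
Spreading out as in Section \ref{ss:families}, we see that on a dense open subset of $\cZ$ the marked point is equivalent to another point having a contact line. Contact lines persist when $\F$ is extended. So the same holds for every $\cZ^{(i)}$.

Suppose that $\rho(\cZ^{(i)})=0$. Then the fibre of $\cZ^{(i)}$ is the preimage of a nonzero cone in the one-dimensional space $E/S^\d_\ell$, so $\codim\cZ^{(i)}=0$.
By Lemma \ref{lem:drop}, the codimension of $\cZ^{(i)}$ therefore decreases strictly until it reaches zero.

At level $n+q-\delta$ the canonical bundle is $\cO(\delta)$, and the dimension is $m+q-\delta\geq m\geq\delta+1$ by \eqref{eq:Z}. So \eqref{eq:critical} holds at this level, and Proposition \ref{prop:critical} shows that $\cZ^{(q-\delta)}$ has positive codimension.
Hence $\codim\cZ\geq q-\delta+1$. Together with \eqref{eq:Z}, this gives $\td(x)\leq m-2q-2+\delta$.
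\end{proof}

\section{Proof of Theorem \ref{thm:A}, Corollary \ref{cor:B} and Theorem \ref{thm:C}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Inequality \eqref{eq:bound} reads $2q\geq m-1+\max\{2,\delta\}$. Let $x\sim y$ be distinct points.
As $m-2q<0$, Theorem \ref{thm:D}(i) applies to both $(x,y)$ and $(y,x)$, so $x,y\in\Delta(X)$. If $\delta=0$ we are done.

If $\delta>0$, then $\cD$ dominates $S^\d$, so $m-1-q\geq0$. It follows that $q-\delta\geq m-1-q\geq0$.
If $x$ did not lie in $L(X)$, Theorem \ref{thm:D}(ii) would give $\td(x)\leq m-2q-2+\delta<0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
By \cite[Th\'eor\`eme 2.1]{DM}, $X$ contains a line if and only if $d\leq2n-c-2$. The points of a line are all equivalent.
If instead $d\geq2n-c-1$, then $q\geq m-2$. Since $m\geq5$ and $\delta\leq m-3$, we get
$$
2q\geq2m-4\geq m-1+\max\{2,\delta\}.
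$$
So Theorem \ref{thm:A} applies, with $L(X)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $k\coloneqq\dim Y\geq1$. Let $(x,y)\in Y\times Y$ be generic over a finitely generated field of definition of $\F$ and $Y$. Then $x\neq y$, $\td(x)\geq k$ and $\td(x,y)\geq2k>k$.

\smallskip
(i) If $k\geq m-2q$, Theorem \ref{thm:D}(i) gives $x\in\Delta(X)$, and so $Y\subset\Delta(X)$. This covers the case $k\geq2n-c-d=m-1-q$, because $q\geq1$.

\smallskip
(ii) Suppose that $Y\not\subset L(X)$ and $\codim Y\leq2q$. Then $Y\subset\Delta(X)$ by (i), and Theorem \ref{thm:D}(ii) gives $\codim Y\geq2q+2-\delta$.
So every $Y\not\subset L(X)$ satisfies
$$
\codim Y\geq\min\{2q+1,\,2q+2-\delta\}\geq q+2 .
$$
The locus $L(X)$ also has codimension at least $q+2$. Hence $k\leq m-q-2=2n-c-d-1$ in all cases.

\smallskip
(iii) The dimension of $\Delta(X)$ is given by Lemma \ref{lem:moving}(iii).
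Let $\iota\colon X\to X'$ be the inclusion. If $\ell$ is a contact line at a point $z$, then $\iota^*[\ell]=e\,[z]$ in $\CH_0(X)$, whether or not $\ell\subset X$.
So, if all lines of $X'$ have the same class, $\Delta(X)$ lies in one orbit. By (i), this orbit has dimension $2n-c-d$ and all the others have smaller dimension.
If $2q>m$, Theorem \ref{thm:D}(i) shows that every point equivalent to another point lies in $\Delta(X)$. This gives the last assertion.

Finally, the variety of lines of $X'$ is smooth and connected \cite[Th\'eor\`eme 2.1]{DM}. By adjunction, its canonical class is $\sum_{i<c}d_i(d_i+1)/2-n-1$ times the Pl\"ucker class.
If $\sum_{i<c}d_i(d_i+1)/2\leq n$, it is a Fano variety, hence rationally connected \cite{KMM}. All lines of $X'$ are then rationally equivalent.
\end{proof}

\end{document}
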